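\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\id}{\mathbb I}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\begin{document}

\title[The $N$-component NLS equation on the interval]{The global Dirichlet-to-Neumann map for the $N$-component nonlinear Schr\"odinger equation on the interval with $L^2$ data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xu and Fan expressed the unknown boundary values of the two-component nonlinear Schr\"odinger equation on an interval through a Gelfand--Levitan--Marchenko representation. They assumed zero initial data, smooth boundary data and the existence of the solution. We remove these assumptions. For any number of components and both signs of the nonlinearity, we prove global well-posedness for arbitrary initial data in $L^2$ together with arbitrary Dirichlet data in $H^{1/2}$ or Neumann data in $L^2$. The Dirichlet-to-Neumann and Neumann-to-Dirichlet maps are Lipschitz on bounded sets, with sharp boundary exponents. They are given by series in the entries of the global relation. The main step is an a priori bound for the mass, which we derive from the Lax pair.
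\end{abstract}

\maketitle

\section{Introduction}

The $N$-component nonlinear Schr\"odinger equation is
\begin{equation}\label{nls}
iq_t+q_{xx}=\cN(q):=2\sigma|q|^2q,\qquad 0<x<L,\quad 0<t<T,\qquad \sigma=\pm1,
\end{equation}
where $q$ is a row vector in $\C^N$. It is defocusing for $\sigma=1$ and focusing for $\sigma=-1$, and for $N=2$ it is the Manakov system \cite{M}. We write
\[
q_0=q(\cdot,0),\quad g_0=q(0,\cdot),\quad g_1=q_x(0,\cdot),\quad f_0=q(L,\cdot),\quad f_1=q_x(L,\cdot).
\]
The method of Fokas \cite{F} represents $q$ through spectral functions built from all five of these functions. The Dirichlet problem prescribes only $q_0,g_0,f_0$, and the Neumann problem only $q_0,g_1,f_1$. The other two functions have to be found from the global relation. Gelfand--Levitan--Marchenko (GLM) representations were used for this purpose on the half-line in \cite{BFS}, and on the interval in \cite{FI,LF}. Xu and Fan \cite{XF} treated $N=2$, and Yan \cite{Y} treated $N=3$. The formulas of \cite{LF,XF} concern $q_0=0$ and sufficiently smooth compatible data, and they presuppose a solution on $[0,T]$.

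The existence of that solution is a separate question, because the mass $M(t)=\|q(t)\|_{L^2}^2$ is not conserved. Its rate of change contains the unknown boundary values:
\begin{equation}\label{mass}
M'(t)=2\im(g_1g_0^*-f_1f_0^*).
\end{equation}
For $N=1$, Bona, Sun and Zhang \cite{BSZ} proved local well-posedness in $H^s(0,L)$ down to $s=0$, with Dirichlet data in $H^{(s+1)/2}$. Their global theorem requires $s\ge1$. In the focusing case it also requires a nonlinearity $|q|^pq$ with $p\le4/3$, which excludes \eqref{nls}. Fan, Li and Liu \cite{FLL} recently obtained global $L^2$ solutions on the half-line for $p\le1$. We know of no earlier global result for \eqref{nls} on an interval below the energy space with large boundary data, even for $N=1$.

In this paper we prove that the two maps
\[
\begin{array}{ll}
(q_0,g_0,f_0)\mapsto(g_1,f_1),\qquad& L^2\times H^{1/2}\times H^{1/2}\to H^{-1/2}\times H^{-1/2},\\
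(q_0,g_1,f_1)\mapsto(g_0,f_0),& L^2\times L^2\times L^2\to L^2\times L^2,
\end{array}
\]
are defined for all data, all $T$, all $N$ and both signs, and we express them through the global relation (Theorem \ref{main}). No smallness or compatibility condition is needed.

The difficulty lies in the Dirichlet problem. Iterating the local theory does not control the mass, and the energy is infinite. We instead estimate the oscillation of the boundary eigenfunction on each dyadic time scale. We use Cauchy's theorem for this when $\sigma=1$, and the maximum principle when $\sigma=-1$. Summing over the scales shows that $M$ grows at most at the rate $M(\log M)^{5/6}$. Two ingredients are adapted from elsewhere. Superharmonic functions and local conservation laws attached to the Lax operator were used on the line in \cite{KT,HKV}. The summation over scales is a form of the sewing argument of rough path theory \cite{G,FS}.

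{\bf Organization of the paper:} Section 2 contains the local theory, the Lax pair and the global relation for $L^2$ solutions. Section 3 gives the GLM representation. In Section 4 we state and prove the main theorem and compare it with \cite{XF}.

\section{The global relation}

Constants $C,c>0$ depend only on $N,L,T$ and on a bound for the norm of the prescribed boundary data. The letter $\M$ denotes an upper bound for the mass. It is always taken larger than a constant of the same kind.

\subsection{Solutions and boundary values}
Let $X=C([0,T];L^2(0,L))\cap L^4((0,L)\times(0,T))$. Let $e_n$ be the real normalized eigenfunctions of the Dirichlet or Neumann Laplacian $\Delta$, so that $-\Delta e_n=\omega_ne_n$ with $\omega_n=(\pi n/L)^2$. Put $(u,e)=\int_0^Lue\,dx$. A \emph{solution} is a function $q\in X$ with $q(0)=q_0$ such that, for all $n$,
\begin{equation}\label{modes}
i\partial_t(q,e_n)-\omega_n(q,e_n)=(\cN(q),e_n)+b_n .
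\end{equation}
Here $b_n=f_0e_n'(L)-g_0e_n'(0)$ for the Dirichlet problem, and $b_n=g_1e_n(0)-f_1e_n(L)$ for the Neumann problem. A solution is \emph{regular} if it lies in $C_tH^2_x\cap C^1_tL^2_x$.

For $\vartheta\in C_c^\infty(0,T)$, equation \eqref{nls} gives
\begin{equation}\label{test}
q^\vartheta:=\int\vartheta(t)q(\cdot,t)\,dt\in W^{2,4/3}(0,L)\subset C^1[0,L].
\end{equation}
This defines all four boundary values as distributions. We denote by $H^{-1/2}(0,T)$ the space of derivatives of functions in $H^{1/2}(0,T)$. For an interval $I$ we set
\[
\mathcal E_I(G,\ell)=\frac1\ell\int_{[t,t+\ell]\subset I}|G(t+\ell)-G(t)|^2dt,\qquad
[G]_I^2=\iint_{I\times I}\frac{|G(t)-G(t')|^2}{|t-t'|^2}\,dt\,dt'.
\]
Then $[G]_I^2=2\int_0^\infty\mathcal E_I(G,\ell)\,d\ell/\ell$. By extension and Plancherel's theorem, $\sum_{n\ge0}\mathcal E_{[0,T]}(G,2^{-n})\le C\|G\|_{H^{1/2}}^2$.

The $L^4$ estimates in the next two lemmas are known \cite{B,BSZ}. We include proofs because we need the dependence on the length of the time interval, and the traces.

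\begin{lemma}\label{lin}
Let $I$ be an interval with left endpoint $t_0$ and $|I|\le\delta\le1$. Let $iv_t+v_{xx}=\mathcal F$ on $I$, with zero Dirichlet or zero Neumann data. Put $\mathcal A=\|v(t_0)\|_{L^2}+\delta^{1/8}\|\mathcal F\|_{L^{4/3}_{x,t}}$. Then
\begin{equation}\label{str}
\|v\|_{C_tL^2_x}+\delta^{-1/8}\|v\|_{L^4_{x,t}}+\delta^{-1/4}\|v\|_{C_xL^2_t}\le C\mathcal A .
\end{equation}
In the Dirichlet case, a primitive $G$ of $v_x(0,\cdot)$ satisfies
\begin{equation}\label{tail}
\sum_{j\ge0}\mathcal E_I(G,2^{-j}\ell)\le C\delta\mathcal A^2,\qquad 0<\ell\le\delta^3 .
\end{equation}
\end{lemma}

\begin{proof}
We use the Montgomery--Vaughan inequality \cite{MV}:
\begin{equation}\label{mv}
\int_I\Big|\sum c_ne^{i\lambda_nt}\Big|^2dt\le\sum\Big(|I|+\frac{3\pi}{\min_{m\ne n}|\lambda_m-\lambda_n|}\Big)|c_n|^2 .
\end{equation}
First let $\mathcal F=0$, and write each component of $v$ as $\sum_{n\in\mathbb Z}c_ne^{i(\pi nx/L-\omega_nt)}$. The $l$-th Fourier coefficient in $x$ of its squared modulus is $\sum_nc_{n+l}\bar c_ne^{-i(\omega_{n+l}-\omega_n)t}$. We estimate it by Cauchy--Schwarz for $|l|\le\delta^{-1/2}$ and by \eqref{mv} otherwise. This gives $\|v\|_{L^4}^4\le C\delta^{1/2}\mathcal A^4$. Splitting the eigenfunction series of $v(x,\cdot)$ at $n=\delta^{-1/2}$ in the same way gives the trace bound.

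By duality, $\|\int_Ie^{-it\Delta}\mathcal F\,dt\|_{L^2}\le C\delta^{1/8}\|\mathcal F\|_{L^{4/3}}$. By the Christ--Kiselev lemma \cite{CK}, a bound $L^p_t\to L^r_t$ with $p<r$ for an integral operator persists when the integration is restricted to $t'<t$. This proves \eqref{str} for all $\mathcal F$. The continuity statements follow by density.

In the Dirichlet case put $\psi=1-x/L$. Then $v_x(0,\cdot)=i\partial_t(v,\psi)-(\mathcal F,\psi)$. Since $(\psi,e_n)=O(1/n)$, the Hausdorff--Young inequality bounds $e^{it\Delta}\psi$ in $L^4(0,L)$. With $\ell_j=2^{-j}\ell$, Duhamel's formula gives
\[
|G(t+\ell_j)-G(t)|\le|((e^{i\ell_j\Delta}-1)v(t),\psi)|+C\int_t^{t+\ell_j}\|\mathcal F(t')\|_{L^{4/3}}dt'.
\]
By Young's inequality, the last term contributes at most $C\ell^{1/2}\|\mathcal F\|^2_{L^{4/3}}\le C\delta\mathcal A^2$ to \eqref{tail}. For $\mathcal F=0$, \eqref{mv} bounds the contribution of the first term by
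\[
C\sum_n\Big(\delta+\frac1n\Big)|(v(t_0),e_n)|^2\sum_j\frac{\min(1,\ell_j^2n^4)}{\ell_jn^2}\le C(\delta+\ell^{1/2})\mathcal A^2,
\]
because the inner sum is at most $C\min(1,\ell n^2)$. The Christ--Kiselev lemma, with values in $\ell^2_j$, extends this bound to all $\mathcal F$.
\end{proof}

\begin{lemma}\label{bdry}
For Dirichlet data in $H^{1/2}(0,T)$, or Neumann data in $L^2(0,T)$, there is a solution $z$ of $iz_t+z_{xx}=0$ with these boundary data. It depends linearly and boundedly on the data as an element of $X\cap C_xL^2_t$, and so do $z_x(0,\cdot)$ and $z_x(L,\cdot)$ in $H^{-1/2}(0,T)$.
\end{lemma}

\begin{proof}
Extend the data to compactly supported functions on $\R$. Let $\hat f(\tau)$ be the Fourier transform of $e^{-t}f(t)$. Let $\Gamma\in L^2(\R)$ be $\langle\tau\rangle^{1/2}(|\hat g_0|+|\hat f_0|)$ or $|\hat g_1|+|\hat f_1|$, respectively. With $\mu^2=i-\tau$ and $\im\mu>0$, define
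\[
\hat z=\frac{\hat g_0\sin\mu(L-x)+\hat f_0\sin\mu x}{\sin\mu L}\qquad\text{or}\qquad
\hat z=\frac{\hat g_1\cos\mu(L-x)-\hat f_1\cos\mu x}{\mu\sin\mu L}.
\]
Since $\im\mu\ge1/(2|\mu|)$, we have $\coth(L\im\mu)\le C|\mu|$. Hence $|\hat z|\le C\Gamma$ and $|\hat z_x|\le C\langle\tau\rangle^{1/2}\Gamma$, which gives the trace bounds.

Next, $\hat z_n:=(\hat z,e_n)=\hat b_n/(i-\tau-\omega_n)$, where $|\hat b_n|\le C(1+n\langle\tau\rangle^{-1/2})\Gamma$. Outside the range $\omega_n/2\le-\tau\le2\omega_n$, Cauchy--Schwarz gives $\int|\hat z_n|\,d\tau\le C\langle n\rangle^{-1}\log^{1/2}(2+n)\|\Gamma\|_{L^2}$. This sequence is in $\ell^{4/3}$, so this part of $z$ lies in $C_tL^4_x$. Inside the range,
\[
\sum_n\int\langle\tau+\omega_n\rangle^{3/2}|\hat z_n|^2d\tau\le C\|\Gamma\|_{L^2}^2\sup_\tau\sum_{n:\ \omega_n/2\le-\tau\le2\omega_n}\langle\tau+\omega_n\rangle^{-1/2}\le C\|\Gamma\|_{L^2}^2 .
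\]
So this part has the form $\int e^{(1+i\tau')t}e^{it\Delta}\phi_{\tau'}\,d\tau'$ with $\int\|\phi_{\tau'}\|_{L^2}d\tau'\le C\|\Gamma\|_{L^2}$, and \eqref{str} applies.
\end{proof}

We always write $q=z+v$. Then $v$ has zero boundary data and forcing $\mathcal F=\cN(q)$.

\begin{lemma}\label{local}
Solutions are unique. If $M(t_0)\le\M$, the solution exists on $[t_0,t_0+\delta]\cap[0,T]$ with $\delta=c\M^{-2}$, and there $\mathcal A\le C\M^{1/2}$. On this interval it depends on the data in a Lipschitz way in $X$. For a dense set of data, the solution is regular for as long as it exists.
\end{lemma}

\begin{proof}
By \eqref{str}, Duhamel's map is a contraction on the ball of radius $Cc^{1/8}\M^{1/4}$ in $L^4_{x,t}$ when $c$ is small. This gives existence, the bound on $\mathcal A$ and the Lipschitz dependence. The same estimate on short intervals gives uniqueness.

For regularity we follow Kato \cite{K}. Take smooth extended boundary data, so that $z$ is smooth, and let $v(t_0)$ lie in the domain of $\Delta$. Such data are dense. The forcing in the equation for $v-v(t_0)$ is
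\[
[\cN(z+v)-\cN(z+v(t_0))]+[\cN(z+v(t_0))-v_{xx}(t_0)].
\]
The first bracket is absorbed by \eqref{str}, and the second is bounded in $L^2_x$. Hence $\|v(t_0+\epsilon)-v(t_0)\|_{L^2}=O(\epsilon)$. Comparing $q$ with its time translates gives $q_t\in L^\infty_tL^2_x$. The equation and the Gagliardo--Nirenberg inequality then give $q\in L^\infty_tH^2_x$. So $\cN(q)$ is Lipschitz in $t$ with values in $L^2$, and Duhamel's formula shows that $q$ is regular.
\end{proof}

\subsection{Lax pair and spectral analysis}
Matrices are written in blocks of sizes $1$ and $N$. Put $\Lambda=\diag(-1,\id)$ and $A=\diag(1,-\sigma\id)$. The Lax pair of \eqref{nls} is $\Psi_x=U\Psi$, $\Psi_t=V\Psi$, where
\[
Q=\begin{pmatrix}0&q\\ \sigma q^*&0\end{pmatrix},\qquad U=ik\Lambda+Q,\qquad V=2ik^2\Lambda+2kQ+i\Lambda(Q^2-Q_x).
\]
Let $Y(x,t,k)$ solve $Y_x=UY$ with $Y(0,t,k)=\id$. Then $Y(k)^{-1}=AY(\bar k)^*A$. The reflection $q(x)\mapsto q(L-x)$, $\Psi(x,k)\mapsto\Lambda\Psi(L-x,-k)\Lambda$ preserves the Lax pair. Hence every statement at $x=0$ has a counterpart at $x=L$.

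For a regular solution, let $\Psi_0(t,k)$ and $\Psi_L(t,k)$ solve the $t$-equation at $x=0$ and $x=L$, with value $\id$ at $t=0$. For $J=[t,t']$ put
\[
W_J=\Psi_0(t',k)\Psi_0(t,k)^{-1},\qquad V_J=\int_JV(0,t'',k)\,dt''.
\]
We write $J'$ and $J''$ for the left and right halves of $J$. We write $K\preceq J$ if $K=J$ or $K$ is obtained from $J$ by repeated halving.

\begin{lemma}\label{short}
Let $q$ be regular, with $M\le\M$ on $J$. Put $\mu=|k|+\M$. If $\mu^2|J|\le c$, then
\begin{gather}
\|W_J-\id\|\le C(\mu^2|J|)^{1/4},\label{holder}\\
\|W_J-\id-V_J\|\le\sum_{K\preceq J}\|W_K-\id\|^2\le2\sum_{K\preceq J}\|V_K\|^2 .\label{sew}
\end{gather}
\end{lemma}

\begin{proof}
Let $d=|J|^{1/2}$. Take a smooth $\chi\ge0$ supported in $(0,d)$, with $\int\chi=1$, $\chi\le C/d$ and $|\chi'|\le C/d^2$. Put $P=\int\chi Y\,dx$. Since $Y\Psi_0$ solves both Lax equations, an integration by parts in the term $Q_x$ gives
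\begin{equation}\label{avg}
\partial_t(P\Psi_0)=Z\Psi_0,\qquad Z=\int\big[\chi(2ik^2\Lambda+2kQ+i\Lambda Q^2+i\Lambda QU)+i\chi'\Lambda Q\big]Y\,dx .
\end{equation}
On $(0,d)$ we have $\|Y-\id\|\le C(\mu d)^{1/2}$. Hence $\|P-\id\|+d^2\|Z\|\le C(\mu d)^{1/2}$, and \eqref{holder} follows.

Put $R_J=W_J-\id-V_J$, $d_J=\|W_J-\id\|$ and $\Sigma_J=\sum_{K\preceq J}d_K^2$. The last sum is finite because $q$ is regular. We have
\[
R_J=R_{J'}+R_{J''}+(W_{J''}-\id)(W_{J'}-\id),
\]
and $R_K=O(|K|^2)$ as $|K|\to0$. Iteration gives $\|R_J\|\le\Sigma_J/2$. Therefore $d_K^2\le\|V_K\|^2+d_K\Sigma_K$. We sum this over $K\preceq J$. At depth $j$ below $J$ we have $d_K\le Cc^{1/4}2^{-j/4}$, and the $\Sigma_K$ add up to at most $\Sigma_J$. So the terms $d_K\Sigma_K$ contribute at most $\Sigma_J/2$ if $c$ is small.
\end{proof}

\subsection{The global relation}
Put $\cS(t,k)=e^{ikL}Y(L,t,k)$. For regular solutions, compatibility of the Lax pair gives the global relation
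\begin{equation}\label{gr}
\cS(t,k)=\Psi_L(t,k)\,\cS(0,k)\,\Psi_0(t,k)^{-1},\qquad k\in\C .
\end{equation}

Given an interval $I$ and $\tau\in[0,1]$, let $\D_n$ be the set of intervals $\tau+2^{-n}[j,j+1]$, $j\in\mathbb Z$, that lie in $I$. For any nonnegative function $\phi_J$ of intervals,
\begin{equation}\label{shift}
\int_0^1\sum_{J\in\D_n}\phi_J\,d\tau=2^n\int_{[t,t+2^{-n}]\subset I}\phi_{[t,t+2^{-n}]}\,dt .
\end{equation}

\begin{lemma}\label{rough}
Let $q$ be any solution on $[0,T]$. The matrices $\Psi_0,\Psi_L$ of its regular approximations converge, and the limits satisfy \eqref{gr}. The limits are determined by $(g_0,g_1)$ and $(f_0,f_1)$, respectively. For the Neumann problem they are the absolutely continuous solutions of the $t$-equation. For the Dirichlet problem, with $I=[0,t]$ and for almost every $\tau$,
\begin{equation}\label{prod}
\Psi_0(t,k)=\lim_{n\to\infty}\prod_{J\in\D_n}(\id+V_J),
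\end{equation}
where later intervals stand to the left. The same formula holds at $x=L$.
\end{lemma}

\begin{proof}
By Lemma \ref{local}, $q$ is a limit in $X$ of regular solutions with convergent data. By Lemmas \ref{lin} and \ref{bdry}, the unknown boundary values converge in $L^2$ for the Neumann problem and in $H^{-1/2}$ for the Dirichlet problem. Here we use \eqref{tail} with $\delta=1$, integrated over $\ell\in[\frac12,1]$, on overlapping time intervals.

For fixed small $d$, the matrices $P^{\pm1}$ and $Z$ in \eqref{avg} depend continuously on $q\in C_tL^2_x$. So $\Psi_0$ converges uniformly in $t$, and \eqref{gr} passes to the limit. For the Neumann problem, $V(0,\cdot,k)$ converges in $L^1$.

For the Dirichlet problem, a primitive of $V(0,\cdot,k)$ converges in $H^{1/2}$. By \eqref{shift}, for almost every $\tau$ the family $(V_J)_{J\in\bigcup\D_n}$ is square summable and is the $\ell^2$ limit along a subsequence. So \eqref{sew} persists and gives $\sum_{J\in\D_n}\|W_J-\id-V_J\|\to0$. Products of consecutive $W_J$ are bounded, so \eqref{prod} follows.
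\end{proof}

\section{The GLM approach}

The representation in \cite{XF} uses kernels for the $t$-equation, whose Goursat data are pointwise values of $g_0$ and $g_1$. These values do not exist in our setting. We use instead the classical triangular representation for the $x$-equation \cite{FT}.

\begin{theorem}\label{glm}
Let $q$ be a solution. Then
\[
\cS_{11}(t,k)=1+\int_0^L\cL(0,y,t)e^{2iky}dy,\qquad \cS_{12}(t,k)=\int_0^L\mathcal K(0,y,t)e^{2iky}dy .
\]
Here $q$ is extended by zero for $x>L$, and, with $t$ suppressed,
\begin{equation}\label{goursat}
\begin{aligned}
\mathcal K(x,y)&=q(x+y)+\int_0^y\cL(x+r,y-r)q(x+r)\,dr,\\
\cL(x,y)&=\sigma\int_x^L\mathcal K(x',y)q^*(x')\,dx'.
\end{aligned}
\end{equation}
The kernel $\cL$ is continuous in $(x,y,t)$, and $\cL(0,0,t)=\sigma M(t)$. For $\vartheta\in C_c^\infty(0,T)$,
\begin{equation}\label{taylor}
\int\vartheta\,\mathcal K(0,y,t)\,dt=\int\vartheta g_0\,dt+y\,\langle g_1+\sigma Mg_0,\vartheta\rangle+o(y),\qquad y\downarrow0 .
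\end{equation}
\end{theorem}

\begin{proof}
The first row of $\cS$ is $\varphi(0)$, where $\varphi=(\varphi_1,\varphi_2)$ solves $\varphi_x=-\varphi(U+ik)$ with $\varphi(L)=(1,0)$. Equivalently,
\[
\varphi_1(x)=1+\sigma\int_x^L\varphi_2q^*\,dx',\qquad \varphi_2(x)=\int_x^Le^{2ik(x'-x)}\varphi_1q\,dx'.
\]
The functions $\varphi_1=1+\int_0^\infty\cL e^{2iky}dy$ and $\varphi_2=\int_0^\infty\mathcal Ke^{2iky}dy$ solve this system if \eqref{goursat} holds. Eliminating $\mathcal K$ gives a Volterra equation for $\cL$ with leading term $\sigma\int_x^Lq(x'+y)q^*(x')\,dx'$. By Cauchy--Schwarz, the $j$-th term of its Neumann series is bounded by $M^jy^{j-1}/(j-1)!$. Each term is continuous and vanishes for $x+y\ge L$. This proves the representation and the assertions about $\cL$.

Finally, $q\in C_xL^2_t$ by Lemmas \ref{lin} and \ref{bdry}. Hence $\cL(r,y-r,\cdot)q(r,\cdot)\to\sigma Mg_0$ in $L^2(0,T)$ as $0\le r\le y\to0$. Together with \eqref{test}, this gives \eqref{taylor}.
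\end{proof}

\section{The solution of the global relation}

\subsection{The Dirichlet-to-Neumann map}
Let $k_n=n\pi/(2L)$. For a function $\phi(t,k)$ we write
\[
\mathbf S[\phi]=\lim_{\epsilon\downarrow0}\frac1L\sum_{n\in\mathbb Z}e^{-\epsilon k_n^2}\phi(t,k_n),
\]
where the limit is taken in the sense of distributions on $(0,T)$.

\begin{theorem}\label{main}
Let $N\ge1$, $\sigma=\pm1$, $0<L,T<\infty$ and $q_0\in L^2(0,L)$. Let $\cS$ denote the right-hand side of the global relation \eqref{gr}.
\begin{enumerate}
\item For all $g_0,f_0\in H^{1/2}(0,T)$, the Dirichlet problem has a unique solution $q\in X$ on the whole interval $[0,T]$. Its Neumann values lie in $H^{-1/2}(0,T)$ and are given by
\begin{equation}\label{DN}
g_1=-\mathbf S\big[2ik\,\cS_{12}+\cS_{11}g_0\big],\qquad
f_1=\mathbf S\big[-2i\sigma k\,\cS_{21}^*+\overline{\cS_{11}}f_0\big].
\end{equation}
\item For all $g_1,f_1\in L^2(0,T)$, the Neumann problem has a unique solution $q\in X$ on the whole interval $[0,T]$. Its Dirichlet values lie in $L^2(0,T)$ and are given by
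\begin{equation}\label{ND}
g_0=\mathbf S[\cS_{12}],\qquad f_0=\sigma\,\mathbf S[\cS_{21}^*].
\end{equation}
\end{enumerate}
In both cases, the map from the data to $q$ and to the unknown boundary values is Lipschitz on bounded sets, in the spaces named.
\end{theorem}

The proof rests on the following estimate, which is proved in Sections 4.2 and 4.3.

\begin{proposition}\label{apriori}
Let $q$ be a regular solution of the Dirichlet problem, with $M\le\M$ on $[t_0,t_1]$. Then
\begin{equation}\label{growth}
|M(t_1)-M(t_0)|\le C\M(\log\M)^{5/6}\int_{t_0}^{t_1}(|g_0|+|f_0|)\,dt+C\M^{4/5}.
\end{equation}
The constant depends only on $N,L,T$ and a bound for the $H^{1/2}$ norms of $g_0$ and $f_0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Consider regular solutions whose data lie in a bounded set. For large $j$, let $T_j$ be the first time at which $M=2^j$, if there is one.

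For the Dirichlet problem, \eqref{growth} with $\M=2^j$ gives
\[
\int_{T_{j-1}}^{T_j}(|g_0|+|f_0|)\,dt\ge cj^{-5/6}.
\]
The series $\sum j^{-5/6}$ diverges, so $j$ is bounded.

For the Neumann problem, \eqref{str} and Lemma \ref{local} give $\|v\|^2_{C_xL^2_t}\le C$ on each interval of length $c\M^{-2}$. Hence $g_0$ and $f_0$ have norm at most $C(1+\M(t_1-t_0)^{1/2})$ in $L^2(t_0,t_1)$. By \eqref{mass}, $T_j-T_{j-1}\ge c$, and again $j$ is bounded.

In both cases the mass is therefore bounded in terms of the norms of the data. By Lemma \ref{local}, regular solutions exist on $[0,T]$, and they depend on the data in a Lipschitz way on bounded sets. By density the same holds for all data. Then $\cN(q)\in L^{4/3}$ is Lipschitz in the data too, and Lemmas \ref{lin} and \ref{bdry} give the assertions about the boundary values. Lemma \ref{rough} shows that \eqref{gr} holds.

It remains to prove the formulas. For $\phi\in L^1(0,L)$ put $\tilde\phi(k)=\int_0^L\phi e^{2iky}dy$. By Poisson summation,
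\[
\frac1L\sum_ne^{-\epsilon k_n^2}e^{2ik_ny}=\frac2{\sqrt{\pi\epsilon}}\sum_je^{-(y-2jL)^2/\epsilon}.
\]
Hence $\mathbf S[\tilde\phi]=\phi(0+)$ whenever this limit exists, and $\mathbf S[(-1)^n]=0$. Suppose that $\phi(y)=\phi_0+\phi_1y+o(y)$. Then
\[
2ik_n\tilde\phi(k_n)+\phi_0=\int_0^L(\phi-\phi_0)\,\partial_ye^{2ik_ny}dy+(-1)^n\phi_0,
\]
and the differentiated Poisson formula gives $\mathbf S[2ik\tilde\phi+\phi_0]=-\phi_1$. Theorem \ref{glm} now yields
\[
\mathbf S[\cS_{12}]=g_0,\qquad \mathbf S[2ik\cS_{12}+g_0]=-g_1-\sigma Mg_0,\qquad \mathbf S[(\cS_{11}-1)g_0]=\sigma Mg_0 .
\]
These give the formulas at $x=0$. For real $k$, the reflection $x\mapsto L-x$ replaces $\cS_{11}(k)$, $\cS_{12}(k)$, $g_0$, $g_1$ by $\overline{\cS_{11}(-k)}$, $\sigma\cS_{21}(-k)^*$, $f_0$, $-f_1$. This gives the formulas at $x=L$.
\end{proof}

\subsection{The eigenfunctions on the boundary}
In this subsection and the next, $q$ is a regular solution of the Dirichlet problem. We assume $M\le\M$ on an interval $I$ with $|I|\le1$. Put
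\[
\lambda=(\log\M)^{1/3},\qquad E=\lambda\M|I|+\M^{1/2}.
\]
Let $n_0$ and $n_1$ be the least integers with $2^{n_0}\ge\lambda\M$ and $2^{n_1}\ge\M^7$. Note that $n_1\le C\lambda^3$.

From now on $W_J$ and $V_J$ are taken at $k=0$. Then $W_JAW_J^*=A$, and
\begin{equation}\label{unit}
|(W_J)_{12}|=|(W_J)_{21}|,\qquad \|(W_J)_{11}\|^2,\ \|(W_J)_{22}\|^2\le1+|(W_J)_{12}|^2 .
\end{equation}
Define
\[
\alpha_J=\min(1,|(W_J)_{12}|),\qquad h_I(n)=2^n\int_{[t,t+2^{-n}]\subset I}\alpha^2_{[t,t+2^{-n}]}\,dt .
\]

\begin{lemma}\label{key}
$\displaystyle\sum_{n_0\le n\le n_1}h_I(n)\le CE$.
\end{lemma}

To prove this we use row vectors $\varphi=(\varphi_1,\varphi_2)$ that solve
\begin{equation}\label{adj}
\varphi_x=-\varphi(U+ik),\qquad\varphi_t=-\varphi(V+2ik^2),\qquad k=\xi+i\eta,\quad\eta>0 .
\end{equation}
Put $\rho=\varphi A\varphi^*=|\varphi_1|^2-\sigma|\varphi_2|^2$. Where $\rho>0$, put $w=|\varphi_2|^2/\rho$ and $s=\bar\varphi_1\varphi_2/\rho$, so that $|s|^2=w(1+\sigma w)$. Direct differentiation gives
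\begin{gather}
\sigma\partial_x\log\rho=-4\eta w,\qquad \sigma\partial_t\log\rho=-16\xi\eta w+8\eta\im(sq^*),\label{rho}\\
w_x=4\eta|s|^2-2\re(sq^*)\ge2\eta|s|^2-|q|^2/(2\eta).\nonumber
\end{gather}
Note that $q_x$ does not occur in \eqref{rho}. Integrating the last inequality gives
\begin{equation}\label{wbound}
w(x,t)+2\eta\int_x^L|s|^2dx'\le w(L,t)+\M/(2\eta).
\end{equation}

The lines $[\varphi]$ with $\rho>0$ form complex projective space if $\sigma=-1$, and complex hyperbolic space if $\sigma=1$. We use the invariant metric
\[
\sigma\big(|\dot\varphi A\varphi^*|^2-\rho\,\dot\varphi A\dot\varphi^*\big)/\rho^2 .
\]
The distance $d$ from $o=[(1,0)]$ to $[\varphi]$ satisfies $\sin^2d=w$ or $\sinh^2d=w$, respectively.

\begin{lemma}\label{link}
Let $\kappa=2^{n/2}$ and $|k|\le3\kappa$. Suppose that $\varphi(0,t)$ solves the $t$-equation in \eqref{adj} piecewise on $I$, with $\rho>0$. Suppose also that the jumps of $[\varphi(0,t)]$ have total length $j$. Then, with $w=w(0,t)$,
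\[
h_I(n)\le C\int_I\big(\kappa^2w+|g_0|^2(1+w)\big)dt+Cj .
\]
\end{lemma}

\begin{proof}
Let $J=[t',t'']$ have length $\kappa^{-2}$, and put $W(t)=W_{[t',t]}$. Right multiplication by $W$ is an isometry, and
\[
(\varphi W)_t=-\varphi\big(\diag(0,4ik^2\id)+2kQ\big)W .
\]
So $[\varphi W]$ moves with speed at most $4|k|^2|s|+C|k||g_0|(1+w)$. We join $o$ to $oW_J$ through the points $[\varphi(t')]$ and $[\varphi(t'')W_J]$. The value of $w$ at $oW_J$ is $|(W_J)_{12}|^2$, and $|s|\le\sqrt w+w$. Hence $\alpha_J\le a+b$, where
\begin{align*}
a&=C\Big(\sqrt{w(t')}+\sqrt{w(t'')}+\int_J(\kappa^2\sqrt w+\kappa|g_0|)\,dt\Big),\\
b&=C\int_J(\kappa^2w+|g_0|^2w)\,dt+Cj_J,
\end{align*}
and $j_J$ is the length of the jumps inside $J$. Since $\alpha_J\le1$, it follows that $\alpha_J^2\le a^2+2b$. Apply Cauchy--Schwarz to $a$ and integrate in $t'$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key} for $\sigma=1$]
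Let
\[
\mathcal R=\{\pi/4\le\arg k\le3\pi/4,\quad 2^{n_0/2}\le|k|\le2^{1+n_1/2}\}.
\]
Divide $I$ into at most $2\M^{20}$ steps of length at most $\M^{-20}$. On each step, solve \eqref{adj} with $\varphi=(1,0)$ at $x=L$ at the start of the step. For $k\in\mathcal R$, the bound \eqref{holder} at $x=L$ gives $\rho(L,t)>0$ and $w(L,t)\le C\M^{-13/2}\le\M/\eta$. Since $\rho_x\le0$, we have $\rho>0$ everywhere. Thus $m=\varphi_2/\varphi_1$ satisfies $|m|<1$ and $|m|\le|s|$. By \eqref{wbound},
\begin{equation}\label{mb}
w\le C\M/|k|,\qquad\|m\|_{L^2_x}\le C\M^{1/2}/|k| .
\end{equation}

Put $p=mq^*$. Then $m_x=-2ikm-q+pm$. If $m$ and $\tilde m$ are two solutions of this equation in the unit ball, then $\partial_x|m-\tilde m|\ge2(\eta-|q|)|m-\tilde m|$. So for $x\le L/2$, the jump of $m$ between two steps is at most
\[
2\exp(-\eta L+2\sqrt{L\M})\le e^{-\sqrt\M}.
\]
Also $(1-|m|^2)^{-1}=1+w\le C\M$. Therefore the jumps of $[\varphi(0,t)]$, of $\log(1+w(0,t))$ and of $p$ in $L^1(0,L/2)$ each add up to at most $1$.

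The function
\[
\Omega(k)=\int_I\partial_t\log\varphi_1(0,t,k)\,dt,
\]
where the derivative is taken within the steps, is analytic near $\mathcal R$. By \eqref{adj} and the equation for $m$,
\[
\partial_x\log\varphi_1=-p,\qquad \partial_t\log\varphi_1=i|q|^2-2kp+imq_x^*=2i|q|^2-4kp-ip^2+ip_x .
\]
Fix $\chi\in C_c^\infty(0,L/2)$ with $\chi\ge0$ and $\int\chi=1$, and put $\chi_1(x)=\int_x^L\chi$. Average the identity $\log\varphi_1(0,t)=\log\varphi_1(y,t)+\int_0^yp\,dx$ against $\chi(y)$. This gives
\[
\Omega=\int_I\!\int\big[\chi(2i|q|^2-4kp-ip^2)-i\chi'p\big]dx\,dt+\sum_{\rm steps}\Big[\int\chi_1p\,dx\Big]^{\rm end}_{\rm start}.
\]
We have $|p|\le|q|$, and $\|p\|_{L^1_x}\le C\M/|k|$ by \eqref{mb}. Hence $|\Omega|\le CE$ on $\mathcal R$.

On the other hand, $|\varphi_1|^2=\rho(1+w)$. So \eqref{rho} and \eqref{mb} give
\[
2\re\Omega=\int_I\big(-16\xi\eta w+8\eta\im(sg_0^*)\big)dt+O(1+\M/|k|).
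\]
Let $k_\pm=re^{i(\pi/2\mp\pi/4)}$. At these points $16\xi\eta=\pm8r^2$ and $8\eta|s||g_0|\le4r^2w+C|g_0|^2(1+w)$. Therefore
\begin{equation}\label{rays}
\mp2\re\Omega(k_\pm)\ge4r^2\int_Iw(0,t,k_\pm)\,dt-C(1+\M/r).
\end{equation}

Apply Cauchy's theorem to $\Omega(k)\,dk/k$ on $\partial\mathcal R$. The two arcs contribute $O(E)$. By \eqref{rays}, both rays contribute with the same sign, up to the error $C\int(1+\M/r)\,dr/r\le C\M^{1/2}$. We obtain
\[
\int r^2\int_Iw(0,t,k_+)\,dt\,\frac{dr}r\le CE .
\]
By Lemma \ref{link} and \eqref{mb}, for every $r\in[2^{n/2},2^{1+n/2}]$,
\[
h_I(n)\le Cr^2\int_Iw(0,t,k_+)\,dt+C(1+\M/r).
\]
Average this over $r$ and sum over $n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key} for $\sigma=-1$]
Now $\rho=|\varphi|^2$, $w\le1$ and $|s|\le\sqrt w$. Fix $n\in[n_0,n_1]$ and put
\[
\kappa=2^{n/2},\qquad R=\lambda\kappa,\qquad\xi_0=\kappa/\lambda^3,\qquad\theta=L/(16R).
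\]
For $a\in I$ let $I_a=[a,b]=[a,a+\theta]\cap I$. Solve \eqref{adj} with $\varphi(L,a)=(1,0)$. Then $\varphi$ is entire in $k$ and never zero. Hence
\[
F(k)=-\log\rho(0,a,k),\qquad H(k)=\log\rho(0,b,k)
\]
are smooth, $F$ is superharmonic, and $H$ is subharmonic. Both vanish on $\R$. By \eqref{rho},
\begin{equation}\label{HF}
H+F=\int_a^b\big(16\xi\eta w-8\eta\im(sg_0^*)\big)dt .
\end{equation}

\emph{Step 1: the potential $F$.} We have $0\le F=4\eta\int_0^Lw\,dx\le4L\eta$. For $\eta\ge\M$, \eqref{wbound} gives $w\le1/2$ and then $F\le2\M/\eta$. The greatest harmonic minorant of $F$ in the upper half-plane is a multiple of $\eta$ by the first bound, and it is zero by the second. By the Riesz decomposition,
\[
F(k)=\int\mathcal G(k,\zeta)\,d\nu_a(\zeta),\qquad\mathcal G(k,\zeta)=\frac12\log\Big(1+\frac{4\eta\im\zeta}{|k-\zeta|^2}\Big),
\]
where $\nu_a\ge0$ does not depend on $n$. Since $\eta\,\mathcal G(i\eta,\zeta)\to2\im\zeta$ as $\eta\to\infty$, Fatou's lemma gives
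\begin{equation}\label{nu}
\int\im\zeta\,d\nu_a\le\M .
\end{equation}

\emph{Step 2: a bound for $H$.} Let $\xi\le R$ and $y\in[L/2,L]$. Go left from $(L,a)$ to $(y,a)$, follow the line $x=y-8R(t-a)$ up to time $b$, and go left to $(0,b)$. By \eqref{rho}, $\rho$ does not increase on the horizontal parts. On the slanted part,
\[
\frac d{dt}\log\rho\le-16R\eta w+8\eta|q|\sqrt w\le\eta|q|^2/R .
\]
Averaging over $y$ gives
\begin{equation}\label{Hb}
H(k)\le\eta\M/(8R^2),\qquad\xi\le R .
\end{equation}

\emph{Step 3: the maximum principle.} Put $\zeta^\sharp=-\xi_0-|\re\zeta+\xi_0|+i\im\zeta$ and $F^\sharp(k)=\int\mathcal G(k,\zeta^\sharp)\,d\nu_a(\zeta)$. In the half-strip $-\xi_0<\xi<R$, $\eta>0$, the function $F^\sharp$ is harmonic and $0\le F^\sharp\le F$. We bound $H+F^\sharp$ on the three sides.
\begin{itemize}
\item On $\eta=0$ its upper limit is at most $0$.
\item On $\xi=-\xi_0$ its upper limit is at most $H+F\le(\eta/\xi_0)\int_a^b|g_0|^2$, by \eqref{HF}.
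\item On $\xi=R$ it is at most $3\eta\M/R^2$, by \eqref{nu} and \eqref{Hb}.
\end{itemize}
This function is subharmonic and bounded above by a multiple of $\eta$. The Phragm\'en--Lindel\"of principle therefore gives, in the half-strip,
\begin{equation}\label{PL}
H+F\le F-F^\sharp+\frac\eta{\xi_0}\int_a^b|g_0|^2dt+\frac{3\M(\xi+\xi_0)\eta}{R^3}.
\end{equation}

\emph{Step 4: summation.} Take $k=r(1+i)$ with $\kappa\le r\le2\kappa$. Then
\[
\frac1\kappa\int_\kappa^{2\kappa}\big(\mathcal G(k,\zeta)-\mathcal G(k,\zeta^\sharp)\big)dr\le C\,\frac{\im\zeta}\kappa\Big(\min\Big\{\frac{|\zeta|}\kappa,\frac{\kappa^2}{|\zeta|^2}\Big\}+\lambda^{-3}\Big).
\]
Indeed, for $|\zeta|\le\kappa/2$ we use $|\zeta-\zeta^\sharp|\le2(|\zeta|+\xi_0)$ and the bound $C\kappa^{-2}\im\zeta$ for the horizontal derivative of $\mathcal G$. For $|\zeta|>\kappa/2$ we drop the second term. We then use $\mathcal G\le2\eta\im\zeta/|k-\zeta|^2$ if $|\zeta|\ge6\kappa$ or $\im\zeta\le\kappa/2$, and the integrability of the logarithm otherwise.

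Put $\M_n(a)=\int\im\zeta\,\min\{|\zeta|/\kappa,\kappa^2/|\zeta|^2\}\,d\nu_a$. By \eqref{nu}, $\sum_n\M_n(a)\le C\M$. By \eqref{HF}, $H+F\ge\int_a^b(8r^2w-2|g_0|^2)\,dt$. So Lemma \ref{link} and the average of \eqref{PL} over $r$ give
\[
h_{I_a}(n)\le\frac C\kappa\big(\M_n(a)+\lambda^{-3}\M\big)+C\lambda^3\int_{I_a}|g_0|^2dt .
\]
Let $a_0$ be the left endpoint of $I$. Since $2^{-n}\le\theta/2$, an interval $[t,t+2^{-n}]\subset I$ lies either in $I_{a_0}$ or in $I_a$ for every $a\in[t-\theta/2,t]\subset I$. Hence
\[
h_I(n)\le h_{I_{a_0}}(n)+\frac2\theta\int_Ih_{I_a}(n)\,da\le C\lambda\int_I\M_n(a)\,da+C\lambda^{-2}\M|I|+C\lambda^3+C\M/\kappa .
\]
There are at most $C\lambda^3$ values of $n$, so the sum is at most $CE$.
\end{proof}

\subsection{The mass estimate}

\begin{proof}[Proof of Proposition \ref{apriori}]
Divide $[0,T]$ into equal blocks of length between $\frac12\M^{-1/2}$ and $\M^{-1/2}$. Let $B$ be a block that meets $[t_0,t_1]$, and put $I=B\cap[t_0,t_1]$. Then $E\le C\lambda\M|B|$. We estimate $\int_Ig_1g_0^*\,dt$.

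\emph{Step 1: choice of the grid.} Let $G=G^z+G^v$ be a primitive of $g_1$, split according to $q=z+v$. By Lemma \ref{bdry}, $\sum_n\mathcal E_I(G^z,2^{-n})\le C$. Put $\delta=c\M^{-2}$, so that $2^{-n_1}\le\delta^3$. Cover $I$ by $O(1+|I|/\delta)$ subintervals of length at most $\delta$, so that every subinterval of length at most $\delta/2$ lies in one of them. By \eqref{tail} and Lemma \ref{local},
\[
\sum_{n\ge n_1}\mathcal E_I(G^v,2^{-n})\le C\M(|I|+\delta).
\]
The off-diagonal blocks of $V_J$ have the size of the increment of $G$ over $J$. The diagonal blocks are bounded by $\int_J|g_0|^2$, and $g_0\in H^{1/2}\subset L^4$. Hence, by \eqref{shift}, the mean over $\tau$ of $\sum_{n\ge n_1}\sum_{J\in\D_n}\|V_J\|^2$ is at most $CE$. By \eqref{sew}, this sum controls the corresponding sum of $\alpha_J^2$. Together with Lemma \ref{key}, this allows us to fix $\tau$ such that
\begin{equation}\label{Theta}
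\Theta:=\sum_{n\ge n_0}\sum_{J\in\D_n}\alpha_J^2+\int_I|g_0|^2dt\le CE .
\end{equation}
Moreover, \eqref{holder} gives $\alpha_J\le2^{-n/8}$ for $J\in\D_n$ and $n\ge n_1$.

\emph{Step 2: composition of two halves.} Let $W_J^{\rm d}$ be the block diagonal part of $W_J$, and put
\[
\beta_J=\min(1,\|W_J^{\rm d}-\id\|),\qquad\gamma_J=\frac{(W_J)_{12}}{\max(1,|(W_J)_{12}|)} .
\]
Thus $|\gamma_J|=\alpha_J$. From $W_J=W_{J''}W_{J'}$ and \eqref{unit} we get
\[
\beta_J\le\beta_{J'}+\beta_{J''}+2(\alpha_{J'}^2+\alpha_{J''}^2).
\]
(This is trivial if one of the four quantities on the right equals $1$.) For small $J$ we have $\beta_J\le\int_J|g_0|^2+O(|J|^2)$. Iteration therefore gives
\begin{equation}\label{beta}
\sum_{J\in\D_n}\beta_J\le C\Theta,\qquad n\ge n_0 .
\end{equation}

Put $a_J=\alpha_{J'}+\alpha_{J''}$, $b_J=\beta_{J'}+\beta_{J''}$ and $\varepsilon_J=|\gamma_J-\gamma_{J'}-\gamma_{J''}|$. If $a_J\le1/2$, none of the three $\gamma$'s is truncated, and
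\[
\gamma_J-\gamma_{J'}-\gamma_{J''}=((W_{J''})_{11}-1)\gamma_{J'}+\gamma_{J''}((W_{J'})_{22}-\id).
\]
So $\varepsilon_J\le3a_Jb_J$ in this case. If $a_J>1/2$, then $\varepsilon_J\le3\le12a_J^2$. By \eqref{Theta}, \eqref{beta}, the bound $b_J\le2$ and Cauchy--Schwarz,
\begin{equation}\label{eps}
\sum_{n_0\le n<n_1}\sum_{J\in\D_n}\varepsilon_J\le Cn_1^{1/2}\Theta,\qquad\sum_{J\in\D_n}\varepsilon_J\le C2^{-n/8}\Theta\quad(n\ge n_1).
\end{equation}

\emph{Step 3: means of $g_0$.} Let $\langle g_0\rangle_J$ be the mean of $g_0$ over $J$. The squares $J'\times J''$ have disjoint interiors, so
\begin{equation}\label{haar}
\sum_n\sum_{J\in\D_n}|\langle g_0\rangle_{J'}-\langle g_0\rangle_{J''}|^2\le C[g_0]_B^2 .
\end{equation}
For $J\in\D_n$, choose $J=J_0\subset J_1\subset\dots\subset J_l=B$ with $l\le n$ and $|J_{i+1}|\le2|J_i|$. The same argument, applied to the disjoint sets $J_i\times(J_{i+1}\setminus J_i)$, gives $|\langle g_0\rangle_J-\langle g_0\rangle_B|\le Cn^{1/2}[g_0]_B$. Thus
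\begin{equation}\label{mean}
|\langle g_0\rangle_J|\le C\,\Xi\max(1,n/n_1)^{1/2},\qquad\Xi:=|\langle g_0\rangle_B|+n_1^{1/2}[g_0]_B .
\end{equation}

\emph{Step 4: telescoping.} Put $S_n=\sum_{J\in\D_n}\gamma_J\langle g_0\rangle_J^*$. For small $J$ we have $\gamma_J=i\int_Jg_1+O(|J|^2)$, so $S_n\to i\int_Ig_1g_0^*\,dt$. Also $|S_{n_0}|\le C2^{n_0}|I|\,\Xi\le CE\,\Xi$.

Each $J\in\D_n$ contributes to $S_{n+1}-S_n$ the amount
\[
(\gamma_{J'}+\gamma_{J''}-\gamma_J)\langle g_0\rangle_J^*+\tfrac12(\gamma_{J'}-\gamma_{J''})\big(\langle g_0\rangle_{J'}-\langle g_0\rangle_{J''}\big)^* .
\]
By \eqref{eps} and \eqref{mean}, the first terms add up, over all $J$ and $n$, to at most $Cn_1^{1/2}\Theta\,\Xi$. By \eqref{haar}, the second terms add up to at most $C\Theta^{1/2}[g_0]_B$. In addition, $\D_{n+1}$ contains at most two intervals whose parent is not in $\D_n$. Over all $n$ these contribute at most $Cn_1\Xi$. Therefore
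\[
\Big|\int_Ig_1g_0^*\,dt\Big|\le Cn_1^{1/2}E\,\Xi\le C\M(\log\M)^{5/6}\Big(\int_B|g_0|\,dt+n_1^{1/2}|B|\,[g_0]_B\Big).
\]

Finally we sum over the blocks that meet $[t_0,t_1]$. By Cauchy--Schwarz, $\sum_B|B|[g_0]_B\le C\M^{-1/4}$, and $\int_B|g_0|\le C\M^{-1/4}$ for each of the two end blocks. The same estimates hold at $x=L$. Now \eqref{mass} gives \eqref{growth}.
\end{proof}

\subsection{Comparison of the two representations}
For $N=2$, the matrices $\Psi_0e^{-2ik^2t\Lambda}$ and $\Psi_Le^{-2ik^2t\Lambda}$ are the eigenfunctions $(\Phi_{ij})$ and $(\phi_{ij})$ of \cite{XF}. The points $k_n$ are the zeros of the denominator $e^{2ikL}-e^{-2ikL}$ in the contour integrals of \cite[Theorem 4.1]{XF}. Our formulas are sums over these zeros. They also contain the initial data, through $\cS(0,k)$.

\begin{itemize}
\item {\bf The linear limit.} Up to cubic terms, \eqref{gr} reads
\begin{multline*}
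\cS_{12}(t,k_n)=e^{-4ik_n^2t}\int_0^Le^{2ik_ny}q_0\,dy\\
+\int_0^te^{-4ik_n^2(t-t')}\big[(-1)^n(2k_nf_0+if_1)-(2k_ng_0+ig_1)\big]dt'.
\end{multline*}
Formula \eqref{DN} involves only the part that is odd in $k_n$, and this part contains no Neumann values. Formula \eqref{ND} involves only the even part, which contains no Dirichlet values. So, as in \cite{LF,XF}, the unknown values enter the right-hand sides only through nonlinear terms. We have shown that the boundary values of the unique global solution satisfy these equations. We do not address whether the equations, taken on their own, have other solutions.

\item {\bf Sharpness of the exponents.} Consider the linearized equation, and let $\vartheta\ge0$ be a nonzero function in $C_c^\infty(0,T)$. Prescribe $\vartheta(t)e^{-i\omega_nt}$ in one component at $x=0$, and let all other data vanish. This datum has $H^s$ norm of order $n^{2s}$. By \eqref{modes}, $|(q(T),e_n)|$ is of order $n$ for the Dirichlet problem and of order $1$ for the Neumann problem. In the other direction, $q_0=e_n$ with zero boundary data produces $g_1=c\,ne^{-i\omega_nt}$ or $g_0=c\,e^{-i\omega_nt}$, respectively. The linear flow is the derivative of the nonlinear flow at zero. Hence the Lipschitz statement in Theorem \ref{main} fails if the Sobolev exponent of the prescribed boundary data is lowered, or if that of the unknown boundary values is raised.
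\end{itemize}

\begin{thebibliography}{99}

\bibitem{BSZ} J. L. Bona, S.-M. Sun, B.-Y. Zhang, Nonhomogeneous boundary-value problems for one-dimensional nonlinear Schr\"odinger equations, J. Math. Pures Appl. 109 (2018) 1--66.

\bibitem{B} J. Bourgain, Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations, I, Geom. Funct. Anal. 3 (1993) 107--156.

\bibitem{BFS} A. Boutet de Monvel, A. S. Fokas, D. Shepelsky, Analysis of the global relation for the nonlinear Schr\"odinger equation on the half-line, Lett. Math. Phys. 65 (2003) 199--212.

\bibitem{CK} M. Christ, A. Kiselev, Maximal functions associated to filtrations, J. Funct. Anal. 179 (2001) 409--425.

\bibitem{FT} L. D. Faddeev, L. A. Takhtajan, Hamiltonian Methods in the Theory of Solitons, Springer, 1987.

\bibitem{FLL} E. Fan, Y. Li, X. Liu, Local and global well-posedness for the nonlinear Schr\"odinger equation with nonhomogeneous boundary conditions, arXiv:2606.03064.

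\bibitem{F} A. S. Fokas, A unified transform method for solving linear and certain nonlinear PDEs, Proc. R. Soc. Lond. A 453 (1997) 1411--1443.

\bibitem{FI} A. S. Fokas, A. R. Its, The nonlinear Schr\"odinger equation on the interval, J. Phys. A 37 (2004) 6091--6114.

\bibitem{FS} P. K. Friz, B. Seeger, Besov rough path analysis, J. Differential Equations 339 (2022) 152--231.

\bibitem{G} M. Gubinelli, Controlling rough paths, J. Funct. Anal. 216 (2004) 86--140.

\bibitem{HKV} B. Harrop-Griffiths, R. Killip, M. Vi\c san, Sharp well-posedness for the cubic NLS and mKdV in $H^s(\R)$, Forum Math. Pi 12 (2024) e6.

\bibitem{K} T. Kato, On nonlinear Schr\"odinger equations, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 46 (1987) 113--129.

\bibitem{KT} H. Koch, D. Tataru, Conserved energies for the cubic nonlinear Schr\"odinger equation in one dimension, Duke Math. J. 167 (2018) 3207--3313.

\bibitem{LF} J. Lenells, A. S. Fokas, The unified method: III. Nonlinearizable problems on the interval, J. Phys. A 45 (2012) 195203.

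\bibitem{M} S. V. Manakov, On the theory of two-dimensional stationary self-focusing of electromagnetic waves, Sov. Phys. JETP 38 (1974) 248--253.

\bibitem{MV} H. L. Montgomery, R. C. Vaughan, Hilbert's inequality, J. London Math. Soc. (2) 8 (1974) 73--82.

\bibitem{XF} J. Xu, E. Fan, The GLM representation of the global relation for the two-component nonlinear Schr\"odinger equation on the interval, arXiv:1512.06313.

\bibitem{Y} Z. Yan, An initial-boundary value problem for the general three-component nonlinear Schr\"odinger equations on a finite interval, IMA J. Appl. Math. 86 (2021) 427--489.

\end{thebibliography}

\end{document}
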